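\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{prevproof}[2]{\noindent{\em Proof of #1~\ref{#2}:}}{\hfill$\Box$\medskip}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\title{On the Complexity of Decentralized Detection\\ with Independent Sensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the approximability of {\em Bayesian decentralized detection} with conditionally independent sensors. In this problem each of $n$ sensors compresses a private observation into a short message, and a fusion center guesses from the messages which hypothesis is true. Designing the sensors has been known to be NP-hard since 1985 when their observations are dependent. Conditional independence is the standard assumption under which this hardness is avoided.

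We show that the assumption does not make the problem tractable. For every $\delta>0$, it is NP-hard to approximate the least error probability within a factor of $2^{N^{1-\delta}}$, where $N$ is the length of the input. This holds for two equally likely hypotheses, one-bit messages, and observations taking at most three values. Additive error behaves differently. For any fixed numbers of hypotheses and messages, we compute a design within $\epsilon$ of the optimum in time $f(\epsilon)\cdot\mathrm{poly}(N)$, with no restriction on the distributions. The function $f$ cannot be a polynomial unless $\mathrm{P}=\mathrm{NP}$, even for identically distributed sensors, when the fusion center has an observation of its own.

The algorithm replaces each group of sensors by a {\em signature} of constant dimension and treats groups with the same signature as interchangeable. The lower bounds exploit what a short signature misses, namely coincidences among the likelihood ratios of different sensors.
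\end{abstract}

\section{Introduction}\label{sec:intro}

What should a sensor say about its observation, if it may send only one bit and the decision is made elsewhere? This is the {\em decentralized detection} problem of Tenney and Sandell~\cite{TS}, a basic example of decision making by a team. Each sensor could send the bit that would be most useful if it were alone. But the value of a bit depends on what the other sensors send, even when their observations are independent given the hypothesis.\footnote{Take two equally likely hypotheses. Each sensor sees nothing with probability $1/2$, and otherwise sees the true hypothesis. It can report whether it saw hypothesis $0$, or whether it saw hypothesis $1$. With one sensor, both rules give error $1/4$. A second sensor lowers the error to $1/8$ if it uses the same rule as the first, and leaves it at $1/4$ if it uses the other.} So the rules have to be chosen jointly.

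The first complexity result for the problem was negative. Tsitsiklis and Athans~\cite{TA} showed that it is NP-hard already for two sensors, if the joint distribution of their observations is arbitrary. For this reason most of the subsequent literature assumes that the observations are {\em conditionally independent} given the hypothesis; see the survey~\cite{survey} and the discussion in~\cite{Tay}. Under this assumption, some optimal design uses a likelihood-ratio test at every sensor. Each sensor then has polynomially many candidate rules, and exhaustive search solves the problem for any fixed number of sensors.

For many sensors, the main known results are asymptotic. Tsitsiklis~\cite{many} showed that, for identically distributed sensors and two hypotheses, using the same rule everywhere attains the optimal error exponent. Chen and Papamarcou~\cite{CP} refined this analysis. For a given finite network, the standard method improves one sensor at a time, and it only guarantees a local optimum~\cite{survey}. The NP-hardness results of Hanna et al.~\cite{HESFD} concern arbitrary data sets, where independence is again absent.

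A separate line of work studies how to {\em evaluate} a fixed design. For two hypotheses this amounts to computing the overlap of two product distributions. Exact evaluation is \#P-hard~\cite{BGM1}, but there is a deterministic fully polynomial-time approximation scheme (FPTAS), even for relative error~\cite{FLL,BGM2}. These results leave open whether a good design can be {\em found}. To our knowledge, neither an approximation scheme nor hardness of approximation has been published for the following problem.

\smallskip\noindent\framebox{\begin{minipage}{0.97\textwidth}
{\bf The $(M,D)$-detection problem.} The input is a prior over $M$ hypotheses and, for each hypothesis, the distributions of conditionally independent, finitely supported observations $Y_0,Y_1,\ldots,Y_n$. Choose for every sensor $i\ge1$ a map from its observations to $D$ messages. The goal is to minimize the error probability of a fusion center that sees $Y_0$ and the $n$ messages.
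\end{minipage}}

\smallskip
The fusion center's own observation $Y_0$ may be absent. We write $N$ for the length of the input and $\OPT$ for the least error probability. There are two natural ways to measure the quality of a design:

\begin{itemize}
\item {\em Relative error} compares its error probability to $\OPT$ by their ratio. This is the meaningful measure for reliable networks, where $\OPT$ is tiny.
\item {\em Additive error} compares them by their difference. This is the meaningful measure for networks of weak sensors, where $\OPT$ stays bounded away from zero.
\end{itemize}

We settle the problem for both measures.

\begin{theorem}\label{thm:relative}(Relative error) For every $\delta>0$, it is NP-hard to approximate the $(2,2)$-detection problem within a factor of $2^{N^{1-\delta}}$. This holds even if the prior is uniform, $Y_0$ is absent, and every observation takes at most three values.
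\end{theorem}

\begin{theorem}\label{thm:additive}(Additive error) For all fixed $M$ and $D$, a deterministic algorithm finds a design for the $(M,D)$-detection problem with error probability at most $\OPT+\epsilon$. It runs in time $f(\epsilon)\cdot\mathrm{poly}(N)$, where $f$ is computable and the polynomial does not depend on $\epsilon$.
\end{theorem}

\begin{theorem}\label{thm:identical}(No FPTAS) Unless $\mathrm{P}=\mathrm{NP}$, the $(2,2)$-detection problem has no FPTAS for additive or relative error. This holds even if $Y_1,\ldots,Y_n$ are identically distributed and their likelihood ratios lie in $[1/2,3]$.
\end{theorem}

\begin{remark}\label{rem:scope} We comment on the scope of these results.
\begin{itemize}
\item Both lower bounds apply to estimating $\OPT$ and to finding a design. Neither comes from the difficulty of evaluating a design.
\item The factor in Theorem~\ref{thm:relative} is close to the largest possible. If $\OPT>0$ then $\OPT\ge2^{-N}$, so every design is a $2^N$-approximation.
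\item Theorem~\ref{thm:relative} extends to the Neyman--Pearson formulation, even if the false-alarm constraint may be violated by the same factor. See Section~\ref{sec:sensors}.
\item Theorem~\ref{thm:additive} allows arbitrary observation alphabets and zero probabilities. It extends to a budget on sensors or bits, which includes budgeted feature selection in a na\"ive Bayes model (cf.~\cite{KG}). See Section~\ref{sec:merging}. We do not give an explicit bound on $f$.
\item The instances of Theorem~\ref{thm:relative} have non-identical sensors and exponentially large likelihood ratios. Those of Theorem~\ref{thm:identical} use $Y_0$. We do not claim either theorem without these features.
\end{itemize}
\end{remark}

Section~\ref{sec:prelim} fixes notation and recalls two known facts, and Section~\ref{sec:overview} outlines the proofs. Sections~\ref{sec:relative}, \ref{sec:additive} and~\ref{sec:identical} prove the three theorems. The appendices contain the proofs of the supporting lemmas.

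\section{Preliminaries and notation}\label{sec:prelim}

The hypothesis $h\in\{0,\ldots,M-1\}$ has prior probability $\pi_h$. Given $h$, the observations are independent and $Y_i$ has distribution $P_{i,h}$. All probabilities are listed explicitly, as fractions written in binary. We write $P_i(y)$ for the vector $(P_{i,h}(y))_h$. When $M=2$, the {\em likelihood ratio} of $y$ is $P_{i,1}(y)/P_{i,0}(y)$.

A {\em rule} for sensor $i$ is a map $\gamma_i$ from its observations to $\{0,\ldots,D-1\}$. A {\em design} $\gamma$ consists of one rule per sensor. We let $\gamma_0$ be the identity map on the values of $Y_0$. The fusion center sees $u=(u_0,\ldots,u_n)$, where $u_i=\gamma_i(Y_i)$. The joint probability of $h$ and $u$ is
$$p_h(u)=\pi_h\prod_{i=0}^n P_{i,h}\big(\gamma_i^{-1}(u_i)\big).$$
The best fusion rule outputs an $h$ maximizing $p_h(u)$, and is easy to run. Its error probability is
\begin{equation}\label{eq:err}
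\Err(\gamma)=\sum_u F(p(u)),\qquad\text{where }F(p)=\sum_h p_h-\max_h p_h .
\end{equation}
For $M=2$ we have $F(p)=\min\{p_0,p_1\}$. Randomized rules, even with shared randomness, are mixtures of deterministic ones, so they cannot beat $\OPT=\min_\gamma\Err(\gamma)$.

\begin{definition}(Threshold Rule) Let $M=D=2$, and suppose that the observations of a sensor have positive probabilities and distinct likelihood ratios. A {\em threshold rule} sends $1$ exactly on the $j$ observations of highest likelihood ratio, for some $j$ that makes the rule non-constant.
\end{definition}

The next lemma is the classical optimality of likelihood-ratio tests~\cite{TS,survey}. We prove it in Appendix~\ref{app:prelim} for completeness.

\begin{lemma}\label{lem:rules}
For fixed $M$ and $D$, one can compute in polynomial time a list of rules for each sensor, such that some optimal design uses only listed rules. If $M=D=2$ and every sensor has at least two observations, with positive probabilities and distinct likelihood ratios, then some optimal design uses only threshold rules.
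\end{lemma}

We also use the following result of Bhattacharyya et al., which builds on~\cite{FLL}.

\begin{lemma}[{\cite[Theorem 5]{BGM2}}]\label{lem:evaluate}
There is a deterministic FPTAS, with relative error, for $\sum_x\min\{P(x),Q(x)\}$, where $P$ and $Q$ are product distributions given by their marginals.
\end{lemma}

This evaluates $\Err(\gamma)$ when $M=2$. To include the prior, add a coordinate distributed as $(\pi_0,\pi_1,0)$ under $P$ and as $(\pi_1,0,\pi_0)$ under $Q$. So an algorithm that finds a near-optimal design also yields an estimate of $\OPT$, and it suffices to prove our lower bounds for estimating $\OPT$. Both are reductions from Independent Set~\cite{Karp}.

\section{Overview of our Approach}\label{sec:overview}

\noindent{\bf Exhaustive Search.} Lemma~\ref{lem:rules} leaves a short list of rules per sensor, but the number of designs is still exponential in $n$. This is so even if every list has two entries. The objective~\eqref{eq:err} gives no obvious help, because it does not separate across sensors.

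\smallskip\noindent{\bf A Comparison to the Asymptotic Setting.} The analysis of many identical sensors~\cite{many} avoids both difficulties. There the error exponent is governed by sums of the form $\sum_u p_0(u)^{\alpha}p_1(u)^{1-\alpha}$, and these factor over sensors. So only the number of sensors using each rule matters, and the exponent is optimized by a small mathematical program. We ask how much of this survives for a finite network of different sensors.

\smallskip\noindent{\bf Structural Result 1:} {\em Short Signatures Determine the Error Additively.} The sums above are values of the {\em Hellinger transform}, which determines a statistical experiment~\cite{LeCam}. We use a finite version of this classical fact. Let $\Delta$ be the probability simplex in $\mathbb R^M$. For $\alpha\in\Delta$ write $p^\alpha=\prod_h p_h^{\alpha_h}$, with $0^0=1$.

\begin{lemma}\label{lem:density}
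Given $M$ and $\epsilon>0$, one can compute a finite set $A\subseteq\Delta$ of rational points and rational numbers $(c_\alpha)_{\alpha\in A}$ such that
$$\Big|F(p)-\sum_{\alpha\in A}c_\alpha\,p^\alpha\Big|\le\epsilon\sum_h p_h\qquad\text{for all }p\in\mathbb R_{\ge0}^M .$$
\end{lemma}

Hence $|A|$ numbers, each a product over sensors, determine $\Err(\gamma)$ up to $\epsilon$. Two partial designs that agree on these numbers can be exchanged for one another, so a dynamic program needs only one of them. Related ideas appear in the exponential-sum method of Li and Deshpande~\cite{LD} and the moment-matching covers of Daskalakis and Papadimitriou~\cite{DP}.

\smallskip\noindent{\bf Structural Result 2:} {\em Reliable Sensors Play a Knapsack Game.} Suppose that every one-bit sensor errs very rarely. Then $\Err(\gamma)$ is dominated by the single most confusing vector of messages. Finding that vector is a knapsack problem with one item per sensor. The numbers involved are small, so it is easy to solve. But the designer chooses the items first, and she needs their subset sums to {\em avoid} a target. We show that her problem is NP-hard. Raising all error probabilities to a large power turns a gap of one in the game into the factor of Theorem~\ref{thm:relative}.

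\smallskip\noindent{\bf From Reliable to Weak Sensors.} That reduction says nothing about additive error, since its optimum is exponentially small. For Theorem~\ref{thm:identical} we use sensors that rarely send a $1$. The error is the expectation of a concave function of the joint likelihood ratio, and $Y_0$ lets us choose this function. We take a parabola with small bumps. All threshold rules contribute equally to the parabola, so only the bumps distinguish between designs. We place them to penalize forbidden pairs of thresholds.

\section{Hardness for Relative Error}\label{sec:relative}

Fix a graph with vertex set $V=\{1,\ldots,\nu\}$ and edge set $E$, where $\nu\ge2$. Fix also a target size $k$ with $1\le k\le\nu$.

\subsection{A Knapsack Game}\label{sec:game}

Let $w_v=v+2\nu v^2$. For $u\ne v$ we have $u+v<2\nu$. So $w_u+w_v$ determines $u+v$ and $u^2+v^2$, and hence the pair $\{u,v\}$. Put
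$$U=10\sum_{v\in V}w_v,\qquad X=11U,\qquad g=\nu+3,$$
$$z_v=2U+w_v\quad(v\in V),\qquad z_e=7U-w_u-w_v\quad(e=\{u,v\}\in E).$$

\begin{lemma}\label{lem:sums}
A set $S\subseteq V\cup E$ has $\sum_{i\in S}z_i=X$ if and only if it consists of one edge and its two endpoints.
\end{lemma}
\begin{proof}
An edge and its endpoints sum to $X$. Conversely, suppose that $S$ sums to $X$ and contains $j$ vertices. Two edges would sum to at least $14U-U/5>X$. With no edge, the sum is within $U/10$ of $2jU$, so it is not $11U$. With one edge $\{u,v\}$, the sum is within $U/10$ of $(7+2j)U$, which forces $j=2$. The two vertices $u',v'$ then satisfy $w_{u'}+w_{v'}=w_u+w_v$, so they are the endpoints.
\end{proof}

The game has $n=\nu+|E|+1$ items: the vertices, the edges, and a filler $\star$. The designer chooses a set $I\subseteq V$. Her choice gives every item $i$ a weight $a_i$ and a profit $b_i$:
\begin{center}
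\begin{tabular}{l|cc}
item & weight $a_i$ & profit $b_i$\\\hline
$v\in I$ & $z_v$ & $gz_v+1$\\
$v\in V\setminus I$ & $X+1$ & $gz_v$\\
$e\in E$ & $z_e$ & $gz_e$\\
$\star$ & $X-1$ & $g(X-1)+5$
\end{tabular}
\end{center}
For a set $S$ of items, $a(S)$ and $b(S)$ denote its total weight and profit, and $\bar S$ denotes its complement. Let $B=g\sum_{i\in V\cup E}z_i$ and $T=B+k$. The total profit of all items is $B+|I|+b_\star$.

\begin{lemma}\label{lem:game}
If $I$ is independent and $|I|\ge k$, then every $S$ has $a(S)\ge X+1$ or $b(\bar S)\ge T$. For any other $I$, some $S$ has $a(S)\le X$ and $b(\bar S)\le T-1$.
\end{lemma}
\begin{proof}
Let $I$ be independent and let $a(S)\le X$. We claim that $b(S)\le b_\star$. If $\star\in S$, then nothing else fits and the claim holds. Otherwise $S$ consists of edges and at most five vertices, all from $I$. By Lemma~\ref{lem:sums}, $a(S)\le X-1$. So $b(S)\le g\,a(S)+5\le b_\star$. It follows that $b(\bar S)\ge B+|I|$, which proves the first statement.

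If $|I|\le k-1$, take $S=\{\star\}$. Then $b(\bar S)=B+|I|\le T-1$. If $I$ contains both endpoints of an edge $e=\{u,v\}$, take $S=\{u,v,e\}$. Then $a(S)=X$ and $b(S)=gX+2$, so
$$b(\bar S)=B+|I|-g+3\le B\le T-1 .\qedhere$$
\end{proof}

\subsection{From the Game to Sensors: Proof of Theorem~\ref{thm:relative}}\label{sec:sensors}

Let $s\ge2$ be an integer, to be chosen later. We turn an item of weight $a$ and profit $b$ into a bit with false-alarm and miss probabilities
\begin{equation}\label{eq:fm}
f=\Pr[\text{bit}=1\mid h=0]=2^{-sTa},\qquad m=\Pr[\text{bit}=0\mid h=1]=2^{-s(X+1)b}.
\end{equation}
Both are at most $1/4$. The prior is uniform and there is one sensor per item. An edge sensor or the filler sensor observes its bit directly. Its only threshold rule forwards this bit.

For a vertex $v$, let $(f^+,m^+)$ be the pair~\eqref{eq:fm} when $v\in I$, and let $(f^-,m^-)$ be the pair when $v\notin I$. Leaving $I$ raises the weight and lowers the profit, so $f^+\ge2f^-$ and $m^-\ge2m^+$. The sensor of $v$ observes $y\in\{0,1,2\}$ with the following probabilities:
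\begin{center}
\begin{tabular}{c|ccc}
 & $y=0$ & $y=1$ & $y=2$\\\hline
$h=0$ & $1-f^+$ & $f^+-f^-$ & $f^-$\\
$h=1$ & $m^+$ & $m^--m^+$ & $1-m^-$
\end{tabular}
\end{center}
The likelihood ratios increase with $y$, because
$$\frac{m^+}{1-f^+}<\frac{m^+}{f^+}\le\frac{m^--m^+}{f^+-f^-}\le\frac{m^-}{f^-}<\frac{1-m^-}{f^-}.$$
So there are two threshold rules. Sending $1$ on $\{1,2\}$ has error probabilities $(f^+,m^+)$, and sending $1$ on $\{2\}$ has error probabilities $(f^-,m^-)$. Designs made of threshold rules therefore correspond to sets $I\subseteq V$. By Lemma~\ref{lem:rules}, one of them is optimal.

\medskip
\begin{prevproof}{Theorem}{thm:relative}
Fix the design given by $I$. Let $Q_h(S)$ be the probability, under hypothesis $h$, that the sensors sending $1$ are exactly those in $S$. Every factor $1-f_i$ or $1-m_i$ lies in $[1/2,1]$. Hence $Q_0(S)$ is between $2^{-n}$ and $1$ times $2^{-sTa(S)}$. Likewise, $Q_1(S)$ is between $2^{-n}$ and $1$ times $2^{-s(X+1)b(\bar S)}$. The error of the design is $\frac12\sum_S\min\{Q_0(S),Q_1(S)\}$. Put $\tau=T(X+1)$.

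Suppose that the graph has an independent set of size $k$, and use it as $I$. By Lemma~\ref{lem:game}, every $S$ has $Ta(S)\ge\tau$ or $(X+1)b(\bar S)\ge\tau$. Summing over the $2^n$ sets $S$ gives
$$\OPT\le2^{n-1-s\tau}.$$
Suppose that it has no such set. Then for every $I$ there is an $S$ with $Ta(S)\le\tau-1$ and $(X+1)b(\bar S)\le\tau-1$. This one term gives
$$\OPT\ge2^{-n-1-s(\tau-1)}.$$
The two bounds differ by a factor of $2^{s-2n}$.

The numbers $n$, $T$, $X$, $a_i$ and $b_i$ are all polynomial in $\nu$. So the instance has length $N\le s\,\nu^{C_0}$ for an absolute constant $C_0$. Take $s=\nu^C$, where $C$ is a large enough constant depending on $\delta$. Then $s-2n-2>N^{1-\delta}$, and the reduction runs in polynomial time. A $2^{N^{1-\delta}}$-approximation separates the two cases, with room for an evaluation within a factor of $2$ by Lemma~\ref{lem:evaluate}.
\end{prevproof}

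\noindent{\bf The Neyman--Pearson Formulation.} Let $\xi=2^{n-s\tau}$. In the first case above, some system has false-alarm and miss probabilities both at most $\xi$. In the second case, every system, randomized or not, has one of the two at least $2^{s-2n-1}\xi>2^{N^{1-\delta}}\xi$. It is thus NP-hard to tell these two situations apart.

\section{Efficient Designs with Additive Error}\label{sec:additive}

We prove Theorem~\ref{thm:additive} with error $6\epsilon$, for $\epsilon\le1$; rescaling $\epsilon$ gives the stated bound. Take $A$ and $(c_\alpha)$ from Lemma~\ref{lem:density}, which is proved in Appendix~\ref{app:density}. Put
$$K=|A|,\qquad C=1+\sum_{\alpha\in A}|c_\alpha|,\qquad \eta=\frac{\epsilon}{4C}.$$
These numbers depend only on $M$ and $\epsilon$. All designs in this section use the lists of Lemma~\ref{lem:rules}. The list for index $0$ contains only the identity.

\subsection{Signatures}\label{sec:signatures}

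For a rule $\gamma_i$ and $\alpha\in A$, define
$$H_i(\alpha)=\sum_{u_i}\prod_h P_{i,h}\big(\gamma_i^{-1}(u_i)\big)^{\alpha_h}.$$
The weighted AM--GM inequality gives $H_i(\alpha)\in[0,1]$. Independence gives $\sum_u p(u)^\alpha=\pi^\alpha\prod_iH_i(\alpha)$. We apply Lemma~\ref{lem:density} to each $p(u)$ and sum over $u$. Since $\sum_{u,h}p_h(u)=1$,
\begin{equation}\label{eq:product}
\Big|\Err(\gamma)-\sum_{\alpha\in A}c_\alpha\pi^\alpha\prod_{i=0}^nH_i(\alpha)\Big|\le\epsilon .
\end{equation}

We record these products through rounded logarithms. Arrange the indices $0,\ldots,n$ as the leaves of a binary tree of depth $d=\lceil\log_2(n+1)\rceil$. Put
$$\Lambda=\lceil\ln(1/\eta)\rceil,\qquad\theta=\frac{\eta}{n+1},\qquad\lambda=\frac{\eta}{d+2},\qquad v_i(\alpha)=\min\{-\ln H_i(\alpha),\Lambda\}.$$
The {\em grid} consists of the numbers $\theta(1+\lambda)^j$ for integers $j\ge0$.

\begin{definition}(Signature) A design assigns a vector of $K$ grid points to every node of the tree. At leaf $i$, coordinate $\alpha$ is a grid point between $v_i(\alpha)+\theta$ and $(1+\lambda)^2(v_i(\alpha)+\theta)$, computed from $\gamma_i$ by a fixed numerical procedure. At an internal node, we add the vectors of the two children and round each coordinate up to the grid.
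\end{definition}

The slack at the leaves means that polynomial precision suffices. The signature of a node depends only on the rules below it.

\begin{lemma}\label{lem:signature}
If $\sigma$ is the signature of $\gamma$ at the root, then $\big|\prod_iH_i(\alpha)-e^{-\sigma_\alpha}\big|\le4\eta$ for every $\alpha\in A$.
\end{lemma}
\begin{proof}
Let $W=\sum_iv_i(\alpha)$. If no term is truncated at $\Lambda$, then $e^{-W}=\prod_iH_i(\alpha)$. Otherwise both numbers lie in $[0,\eta]$. In either case they differ by at most $\eta$.

Each internal rounding multiplies a coordinate by a factor in $[1,1+\lambda]$. Since $(n+1)\theta=\eta$ and $(1+\lambda)^{d+2}\le1+2\eta$, we get
\begin{equation}\label{eq:round}
W+\eta\le\sigma_\alpha\le(1+2\eta)(W+\eta).
\end{equation}
Therefore $0\le e^{-W}-e^{-\sigma_\alpha}\le e^{-W}(\sigma_\alpha-W)\le2\eta We^{-W}+2\eta\le3\eta$.
\end{proof}

\subsection{Merging Interchangeable Designs: Proof of Theorem~\ref{thm:additive}}\label{sec:merging}

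\paragraph{Algorithm.}
\begin{enumerate}
\item At each leaf, compute the signature of every listed rule. Keep one rule per signature.
\item At each internal node, from the bottom up, combine every partial design kept at the left child with every one kept at the right child. Keep one combination per resulting signature.
\item For each signature $\sigma$ at the root, compute the score $\sum_\alpha c_\alpha\pi^\alpha e^{-\sigma_\alpha}$ to within $\epsilon$. Output the design kept for a signature of least computed score.
\end{enumerate}

\begin{prevproof}{Theorem}{thm:additive}
The signature of a node is determined by those of its children. By induction, every signature that some design attains at a node has a representative there. In particular, this holds for the root signature of an optimal design.

By~\eqref{eq:product} and Lemma~\ref{lem:signature}, the computed score of a signature is within $\epsilon+4\eta C+\epsilon=3\epsilon$ of the error of every design with that signature. So the output has error at most $\OPT+6\epsilon$.

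By~\eqref{eq:round}, all coordinates of all signatures lie in $[\theta,\,2(n+1)(\Lambda+1)]$. This range contains $G=O\big(\eta^{-1}\log^2((n+1)/\eta)\big)$ grid points. Each node keeps at most $G^K$ partial designs, so Step~2 examines at most $nG^{2K}$ pairs. Finally, $(\ln x)^{j}\le j!\,x$ for all $x\ge1$ and integers $j\ge0$. So $G^{2K}$ is at most $n+1$ times a computable function of $K$ and $\eta$.
\end{prevproof}

\noindent{\bf Budgets.} Suppose that each sensor has an explicit list of options with costs, such as staying silent or using a given number of bits, and that the total cost is limited. In Steps~1 and~2, keep the cheapest partial design for each signature. In Step~3, ignore designs that exceed the budget. The representative of the optimal design's signature costs no more than that design, so the same proof applies and the budget is met exactly.

\section{Hardness for Identical Sensors}\label{sec:identical}

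Fix a graph on the vertices $1,\ldots,\nu$ and a target size $n$ with $2\le n\le\nu$. The instance has $n$ identically distributed sensors, and their threshold rules correspond to the vertices.

\subsection{Equally Informative Thresholds}

By the prime number theorem, we can find in polynomial time an integer $Q\le\mathrm{poly}(\nu)$ and $\nu$ distinct primes in $(2Q,3Q)$. Dividing them by $Q$ gives numbers $3>r_1>\cdots>r_\nu>2$. By unique factorization, the products $r_ar_b$ with $a\le b$ are distinct, and so they differ by at least $Q^{-2}$. Put
$$w=\frac1{2Q^2},\qquad\kappa=\frac{w^2}{10^7n^3},\qquad x_a=\frac{\kappa}{\kappa+(r_a-1)^2},\qquad y_a=r_ax_a .$$
Then $\kappa/5\le x_1<\cdots<x_\nu\le\kappa$. Set also $(x_0,y_0)=(0,0)$ and $(x_{\nu+1},y_{\nu+1})=(1,1)$.

Each sensor observes $a\in\{1,\ldots,\nu+1\}$. This value has probability $x_a-x_{a-1}$ under hypothesis $0$, and $y_a-y_{a-1}$ under hypothesis $1$. All the points $(x_a,y_a)$ lie on the strictly concave curve $y=x+\sqrt{\kappa x(1-x)}$. The likelihood ratios are the slopes of its consecutive chords, so they strictly decrease. The first is $r_1<3$ and the last is $1-\kappa/(r_\nu-1)\ge1/2$. In particular, all the probabilities are positive.

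For $a\le\nu$, {\em threshold $a$} sends $1$ on the observations $1,\ldots,a$. Under hypothesis $0$, it sends $1$ with probability $x_a$. Let $L_i$ be the likelihood ratio of the bit sent by a sensor $i$ that uses threshold $a$. It equals $r_a$ if the bit is $1$, and $1-\kappa/(r_a-1)\in[1-\kappa,1)$ if the bit is $0$. All expectations in this section are taken under hypothesis $0$. We have
$$\mathbb E[L_i]=1,\qquad\mathbb E[L_i^2]=1+\frac{(y_a-x_a)^2}{x_a(1-x_a)}=1+\kappa ,$$
whichever threshold is used. Let $L=\prod_{i=1}^nL_i$ and $q(t)=20t-t^2$. Every design made of threshold rules then satisfies
\begin{equation}\label{eq:flat}
\mathbb E[q(L)]=R,\qquad\text{where }R=20-(1+\kappa)^n .
\end{equation}

\subsection{Shaping the Objective: Proof of Theorem~\ref{thm:identical}}

Call a product $r_ar_b$ {\em forbidden} if $a=b$ or $\{a,b\}$ is an edge. Forbidden products lie in $(4,9)$ and are at least $2w$ apart. Define
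$$\psi(t)=\sum_{c\text{ forbidden}}\Big(\max\Big\{0,\,1-\frac{(t-c)^2}{w^2}\Big\}\Big)^2,\qquad\Phi(t)=q(t)+\frac{w^2}8\,\psi(t)\quad(0\le t\le10).$$
The bumps of $\psi$ do not overlap, so $0\le\psi\le1$. The function $\psi$ is continuously differentiable, and $-4/w^2\le\psi''\le8/w^2$ piecewise. Hence $-5/2\le\Phi''\le-1$ piecewise. Also $\Phi(0)=0$, $\Phi'(0)=20$, $\Phi(10)=100$ and $\Phi'(10)=0$. So $\Phi$ is increasing and strictly concave.

Let $\ell=w\kappa/100$, whose inverse is a polynomially bounded integer. Let $\varphi$ interpolate $\Phi$ linearly between the multiples of $\ell$ in $[0,10]$, and put $\varphi(t)=100$ for $t\ge10$. Then $|\varphi-\Phi|\le\ell^2$ on $[0,10]$. If $\mu_j>0$ denotes the drop in the slope of $\varphi$ at $j\ell$, then
$$\varphi(t)=\sum_{j=1}^{10/\ell}\mu_j\min\{j\ell,\,t\}.$$
The observation $Y_0$ takes the values $j=1,\ldots,10/\ell$. We define it, together with the prior, by
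$$\pi_0P_{0,0}(j)=\frac{\mu_j\,j\ell}{Z},\qquad\pi_1P_{0,1}(j)=\frac{\mu_j}{Z},\qquad Z=\sum_j\mu_j(j\ell+1)\le120 .$$
The bound on $Z$ holds because $\sum_j\mu_jj\ell=\varphi(10)$, while $\sum_j\mu_j$ is the first slope of $\varphi$. The instance has polynomial size, and~\eqref{eq:err} becomes
\begin{equation}\label{eq:phi}
Z\cdot\Err(\gamma)=\mathbb E[\varphi(L)].
\end{equation}

\begin{lemma}\label{lem:pairs}
Let $\Gamma=w^2\kappa^2/800$, and let $\gamma$ be a design made of threshold rules. If its $n$ thresholds are distinct and form an independent set, then $Z\cdot\Err(\gamma)\le R+\Gamma/4$. Otherwise $Z\cdot\Err(\gamma)\ge R+3\Gamma/4$.
\end{lemma}
\begin{proof}
Let $J$ be the number of sensors that send $1$. Then $L\le3^J$ and $\Pr[J=j]\le(n\kappa)^j/j!$. For every $t\ge0$ we have $|\varphi(t)-q(t)|\le1+t^2$; for $t>10$ the difference is $(t-10)^2$. So the event $J\ge3$ contributes at most
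$$\sum_{j\ge3}\frac{2(9n\kappa)^j}{j!}\le(9n\kappa)^3\le\frac\Gamma8$$
to $\mathbb E|\varphi(L)-q(L)|$. If $J\le2$, then $L<10$ and $|\varphi(L)-\Phi(L)|\le\ell^2\le\Gamma/8$. If $J\le1$, then $L\le3$ and $\psi(L)=0$. Together with~\eqref{eq:flat} and~\eqref{eq:phi}, this gives
\begin{equation}\label{eq:second}
\Big|Z\cdot\Err(\gamma)-R-\frac{w^2}8\,\mathbb E\big[\psi(L)\mathbf 1_{J=2}\big]\Big|\le\frac\Gamma4 .
\end{equation}

Suppose that exactly two sensors send $1$, and that they use thresholds $a$ and $b$. Then $|L-r_ar_b|\le9n\kappa\le w/2$. If $r_ar_b$ is not forbidden, then $L$ is farther than $w$ from every forbidden product, so $\psi(L)=0$. If it is forbidden, then $\psi(L)\ge(3/4)^2>1/2$.

If the thresholds are distinct and independent, the expectation in~\eqref{eq:second} is therefore zero. Otherwise some two sensors have a forbidden product. They alone send $1$ with probability at least $(\kappa/5)^2(1-n\kappa)\ge\kappa^2/50$. The expectation is then at least $\kappa^2/100$, which contributes at least $\Gamma$.
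\end{proof}

\begin{prevproof}{Theorem}{thm:identical}
By Lemma~\ref{lem:rules}, some design made of threshold rules is optimal. By Lemma~\ref{lem:pairs}, $\OPT\le(R+\Gamma/4)/Z$ if the graph has an independent set of size $n$, and $\OPT\ge(R+3\Gamma/4)/Z$ if it does not. Both bounds are computable in polynomial time. They differ by at least $\Gamma/240\ge1/\mathrm{poly}(\nu)$. An additive FPTAS, followed by Lemma~\ref{lem:evaluate}, would separate the two cases. A relative FPTAS is also an additive one, since $\OPT\le1$.
\end{prevproof}

\appendix

\section{Proof Omitted from Section~\ref{sec:prelim}}\label{app:prelim}

\begin{prevproof}{Lemma}{lem:rules}
Take an optimal design, and keep its optimal fusion rule fixed throughout. For a sensor $i$ and a message $j$, let $c_{j,h}$ be $\pi_h$ times the probability of an error when the hypothesis is $h$ and sensor $i$ is made to send $j$. By conditional independence, $c_j=(c_{j,h})_h$ does not depend on $\gamma_i$, and the error probability equals
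$$\sum_y\langle c_{\gamma_i(y)},P_i(y)\rangle .$$
So the error does not increase if we let $\gamma_i(y)$ be the least $j$ minimizing $\langle c_j,P_i(y)\rangle$. Making this change for $i=1,\ldots,n$ in turn gives an optimal design in which all rules have this form.

Such a rule is determined by the sets $S_{jj'}=\{y:\langle c_j-c_{j'},P_i(y)\rangle\le0\}$ for $j<j'$. Indeed, $\gamma_i(y)=j$ exactly when $y\in S_{jj'}$ for all $j'>j$ and $y\notin S_{j'j}$ for all $j'<j$. Half-spaces cut out only $O(t^M)$ subsets of any $t$ points in $\mathbb R^M$. These subsets can be listed in polynomial time, by adding one point at a time and testing each extension with a linear program. We try all $\binom D2$-tuples of them and keep those that define a rule.

For $M=D=2$, the set $S_{01}$ is defined by a linear inequality in the likelihood ratio. So, up to exchanging the two messages, the rule is a threshold rule or a constant. A constant rule can be replaced by any threshold rule, since the fusion center may ignore the message.
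\end{prevproof}

\section{Proof of Lemma~\ref{lem:density}}\label{app:density}

Both $F$ and the functions $p^\alpha$ are continuous and homogeneous of degree one. It therefore suffices to approximate $F$ uniformly on $\Delta$. We show that the functions $p^\alpha$, for rational $\alpha\in\Delta$, span a dense subspace of $C(\Delta)$. By the Hahn--Banach and Riesz theorems, it is enough to show that a finite signed Borel measure $\rho$ on $\Delta$ vanishes if it integrates all of them to zero. This is the standard uniqueness argument for Hellinger transforms~\cite{LeCam}.

For a nonempty set $S$ of hypotheses, let $\Delta_S$ be the set of points of $\Delta$ with support exactly $S$. We prove that $\rho$ vanishes on $\Delta_S$ by downward induction on $|S|$. If $\alpha\in\Delta_S$, then $p^\alpha=0$ unless the support of $p$ contains $S$. By the induction hypothesis,
$$\int_{\Delta_S}p^\alpha\,d\rho=0$$
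for all rational $\alpha\in\Delta_S$. Dominated convergence extends this to all $\alpha\in\Delta_S$. If $|S|=1$, then $\Delta_S$ is a single point and we are done.

Otherwise fix $h_0\in S$, and use the coordinates $x_h=\ln(p_h/p_{h_0})$ for $h\in S\setminus\{h_0\}$. They identify $\Delta_S$ with $\mathbb R^{|S|-1}$. In these coordinates $p^\alpha=p_{h_0}e^{\langle\alpha',x\rangle}$, where $\alpha'$ lists the entries of $\alpha$ indexed by $S\setminus\{h_0\}$. So the Laplace transform of the measure $p_{h_0}\,d\rho$ converges absolutely and vanishes on the open set
$$\Omega=\Big\{\alpha':\ \alpha'_h>0\text{ for all }h,\ \sum_h\alpha'_h<1\Big\}.$$
The transform is analytic on $\Omega+i\mathbb R^{|S|-1}$, so it vanishes there as well. For a fixed $\alpha'\in\Omega$, this says that the finite measure $p^\alpha\,d\rho$ on $\mathbb R^{|S|-1}$ has Fourier transform zero. Hence that measure is zero. Since $p^\alpha>0$ on $\Delta_S$, the measure $\rho$ vanishes on $\Delta_S$.

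Thus some finite combination approximates $F$ within $\epsilon/2$ on $\Delta$. After a small perturbation, its coefficients are rational and it approximates $F$ within $\epsilon$. To find one, enumerate all finite rational combinations. For each of them, the required inequality is a first-order sentence over the reals, and so is decidable by Tarski's theorem.\hfill$\Box$

\end{document}
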